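\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt
\parindent=0pt

\title[Mittag-Leffler moments by a single induction]
{A short proof of the Mittag-Leffler moment bounds for the Boltzmann equation
for hard potentials without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Taskovi\'c, Alonso, Gamba and Pavlovi\'c
on the generation of exponential moments and the propagation of Mittag-Leffler
moments for the homogeneous Boltzmann equation with hard potentials and no
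angular cutoff. Once the even moments are divided by those of a one-dimensional
Gaussian, the positive and negative terms of the Povzner inequality carry the
same angular weights. These weights therefore need no asymptotic analysis, and
one induction gives both generation and propagation. The argument propagates
every order $s\in(0,2]$, in every dimension, assuming only that the angular
kernel is integrable against $\sin^2\theta$. The propagated bounds do not depend
on the angular kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the high energy tails of solutions $f(t,v)$ of the spatially
homogeneous Boltzmann equation with collision kernel
$|v-v_*|^\gamma\, b(\cos\theta)$, $0<\gamma\le1$. Tails are measured by the
exponential moments
\begin{equation}\label{expmom}
\int_{\R^d} f(t,v)\,e^{\alpha\br{v}^s}\,dv,\qquad \br{v}=(1+|v|^2)^{1/2},
\end{equation}
of order $s$ and rate $\alpha$. One asks which of them become finite at positive
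times (generation), and which remain bounded, possibly with a smaller rate, when
they are finite initially (propagation).

For integrable $b$, the subject goes back to Bobylev \cite{bo97}, who bounded the
polynomial moments by induction on their order and then summed them. His method
was developed in \cite{bgp04,gpv09}, and Lu and Mouhot \cite{lm12} used it to
generate moments of order $\gamma$ without cutoff. Alonso, Ca\~nizo, Gamba and
Mouhot \cite{acgm13} replaced the induction, in the cutoff case, by a differential
inequality for the partial sums of the series of moments.

Taskovi\'c, Alonso, Gamba and Pavlovi\'c \cite{tagp18} carried partial sums over
to non-integrable $b$ by means of Mittag-Leffler weights. If
$b\sin^\beta\theta$ is integrable on the sphere for some $\beta\in(0,2]$, they
obtain generation of order $\gamma$ and propagation of the orders
$s\le4/(2+\beta)$. Their proof balances the decay rate of an angular Taylor
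remainder against the asymptotics of combinatorial sums of Beta functions.

The work closest to ours is that of Fournier \cite{fo21}. For $d=3$, and for
$b(\cos\theta)\sin\theta$ bounded above and below by multiples of
$\theta^{-1-\nu}$, he propagates all orders $s\le 2$ and generates the order
$\min\{2\gamma/(2-\nu),2\}$. He uses only even integer moments and keeps the full
coefficient of the negative term in the Povzner inequality. He then estimates the
positive and negative coefficients separately, through Beta integrals and the two
bounds on $b$, and runs one partial sum argument for generation and another for
propagation.

Our observation is that these coefficients need not be estimated separately. In a
suitable normalization, the negative coefficient is \emph{exactly the sum} of the
positive ones, whatever $b$ is. The smallness needed to absorb the positive terms
then comes from the conservation of energy. We obtain the whole theorem of
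\cite{tagp18} from the binomial formula, H\"older's inequality and one induction.
No fractional binomial expansions, Beta function sums or partial sums occur, and
low moments need no separate treatment. The same proof removes the restriction
$s\le4/(2+\beta)$, which to our knowledge is new for general $b$, and it recovers
the orders generated in \cite{fo21}.

Several ingredients are borrowed. Induction combined with comparison for
differential inequalities is Bobylev's scheme \cite{bo97}. From \cite{fo21} we take
the use of even moments with the full negative coefficient, and the monotonicity
of ratios of moments. Normalized moments whose gain weights add up to the loss
coefficient are classical for Kac's model and for Maxwell molecules
\cite{er81,bo88}. What we add is that this structure persists, as an inequality,
for hard potentials, and that it is enough to close the induction.

\subsection*{Organization of the paper}
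Section~\ref{sec-prelim} contains the setting and the statements. The angular
averaging lemma is proved in Section~\ref{sec-ang}, and the induction is carried
out in Section~\ref{sec-ode}. Propagation and generation are read off in
Sections~\ref{sec-prop} and~\ref{sec-gen}. This completes the proof of the theorem
as an a priori estimate, the form in which it is given in \cite{tagp18}. The
Appendix shows in addition that the computation is legitimate for every weak
solution that conserves mass and energy.

\section{Preliminaries and main results}\label{sec-prelim}

\subsection{The Boltzmann equation}
Let $d\ge2$ and $0<\gamma\le1$. The equation is
\begin{equation}\label{be}
\partial_t f=\int_{\R^d}\int_{S^{d-1}}(f'f'_*-ff_*)\,|u|^\gamma\,
b(\cos\theta)\,d\sigma\,dv_*,\qquad f(0,\cdot)=f_0,
\end{equation}
where $f_*,f',f'_*$ are the values of $f(t,\cdot)$ at $v_*,v',v'_*$, and
\[
u=v-v_*,\quad \cos\theta=\frac{u}{|u|}\cdot\sigma,\quad
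v'=\frac{v+v_*}{2}+\frac{|u|}{2}\sigma,\quad
v'_*=\frac{v+v_*}{2}-\frac{|u|}{2}\sigma .
\]
Our only assumption on the angular kernel $b\ge0$ is
\begin{equation}\label{nc}
0<A_2:=\int_{S^{d-1}}b(\cos\theta)\sin^2\theta\,d\sigma<\infty .
\end{equation}
Throughout the paper we abbreviate
\[
x=\br{v},\qquad y=\br{v_*},\qquad p=\cos^2\frac\theta2,\qquad q=\sin^2\frac\theta2 ,
\]
so that $p+q=1$ and $4pq=\sin^2\theta$.

\subsection*{Weak formulation}
Write $\sigma=\cos\theta\,u/|u|+\sin\theta\,\omega$, where $\omega$ is a unit vector
orthogonal to $u$. A bar denotes the average over $\omega$ (over two points if
$d=2$). For $\phi\in C^2(\R^d)$ put
\[
\Delta\phi=\phi(v')+\phi(v'_*)-\phi(v)-\phi(v_*),\qquad
G_\phi(v,v_*)=|u|^\gamma\int_{S^{d-1}}\overline{\Delta\phi}\;b(\cos\theta)\,d\sigma .
\]
The function $G_\phi$ is symmetric in $(v,v_*)$. It is well defined because of the
following standard consequence of Taylor's formula \cite[Section 1.1.3]{lm12}:
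\begin{equation}\label{taylor}
|\overline{\Delta\phi}|\le C_d\,|u|^2\sin^2\theta
\sup_{|\xi|^2\le|v|^2+|v_*|^2}|D^2\phi(\xi)| .
\end{equation}

By a \emph{solution} of \eqref{be} we mean a family $f(t,\cdot)\ge0$, $t\ge0$, not
identically zero, whose mass and energy are finite and constant in time, and such
that
\begin{equation}\label{weak}
\int f(t,v)\phi(v)\,dv=\int f_0(v)\phi(v)\,dv
+\frac12\int_0^t\Big(\iint ff_*\,G_\phi\,dv\,dv_*\Big)d\tau
\end{equation}
for all $t\ge0$ and $\phi\in C_b^2(\R^d)$. It is understood that the inner integral
exists for almost every $\tau$ and is integrable on $(0,t)$. We allow $f(t,v)\,dv$
to be a measure, so the conservative measure weak solutions of \cite{lm12} are
included.

\subsection{Moments of solutions}

\begin{definition}[Polynomial and Mittag-Leffler moments]
For $\ell\ge0$ let $m_\ell(t)=\int f(t,v)\br{v}^\ell dv$. For $s\in(0,2]$, set
$a=2/s$ and $\cE_a(\xi)=\sum_{n\ge0}\xi^n/\Gamma(an+1)$. Following \cite{tagp18},
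the Mittag-Leffler moment of order $s$ and rate $\alpha>0$ is
\begin{equation}\label{ml}
\int_{\R^d} f(t,v)\,\cE_a(\alpha^a\br{v}^2)\,dv
=\sum_{n=0}^\infty\frac{\alpha^{an}\,m_{2n}(t)}{\Gamma(an+1)} .
\end{equation}
\end{definition}

The moments $m_0$ and $m_2$ are constant. We normalize the even moments by those
of the standard Gaussian on the line:
\begin{equation}\label{gn}
z_n=\frac{m_{2n}}{g_n},\qquad g_n=\frac{(2n)!}{2^n\,n!}=1\cdot3\cdots(2n-1),
\qquad n!\le g_n\le2^n\,n! .
\end{equation}
About the Gamma function we use only its log-convexity and the crude Stirling
bounds
\begin{equation}\label{stirling}
\max\{1,(\xi/3)^\xi\}\le\Gamma(\xi+1)\le\xi^\xi,\qquad \xi\ge1 .
\end{equation}

Write $G_{2n}$ for $G_\phi$ with $\phi=\br{v}^{2n}$. For each integer $n\ge2$, the
moment $m_{2n}$ is finite and locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{apriori}
m_{2n}'=\frac12\iint ff_*\,G_{2n}\,dv\,dv_*\quad\text{a.e.},\qquad
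\limsup_{t\downarrow0}m_{2n}(t)\le m_{2n}(0)\le\infty .
\end{equation}
An a priori estimate takes these qualitative facts for granted.
Proposition~\ref{prop-just} proves them for every solution.

\subsection{The main results}
The first result is a Povzner inequality. For integers $1\le k\le n-1$ define
\begin{equation}\label{weights}
w_{n,k}=\binom nk\int_{S^{d-1}}p^kq^{n-k}\,b\,d\sigma,\qquad
\lambda_n=\sum_{k=1}^{n-1}w_{n,k}=\int_{S^{d-1}}(1-p^n-q^n)\,b\,d\sigma .
\end{equation}
These numbers are finite because $p^kq^{n-k}\le pq$. Moreover
$\lambda_n\ge\lambda_2=A_2/2$.

\begin{lemma}[Angular averaging]\label{lem-pov}
For every integer $n\ge2$ and all $v,v_*\in\R^d$,
\begin{equation}\label{pov}
G_{2n}\le|u|^\gamma\sum_{k=1}^{n-1}w_{n,k}
\Big[\frac{g_n}{g_k\,g_{n-k}}\big(x^{2k}y^{2n-2k}+y^{2k}x^{2n-2k}\big)
-x^{2n}-y^{2n}\Big].
\end{equation}
\end{lemma}

\begin{theorem}[Generation and propagation]\label{thm}
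Let $d\ge2$ and $0<\gamma\le1$, assume \eqref{nc}, and let $f$ be a solution of
\eqref{be}.
\begin{itemize}
\item[(a)] (Generation) With
$\alpha=\frac{\gamma\, m_0}{288}\min\{1/m_2,\,A_2\}$,
\[
\int_{\R^d}f(t,v)\,e^{\alpha\min\{t,1\}\br{v}^\gamma}\,dv\le2m_2
\qquad\text{for all }t\ge0 .
\]
\item[(b)] (Propagation) Let $s\in(0,2]$ and $\alpha_0>0$, and suppose that
\[
\int_{\R^d}f_0(v)\,\cE_{2/s}(\alpha_0^{2/s}\br{v}^2)\,dv\le M_0<\infty .
\]
Then there is $\alpha>0$, depending only on $M_0,\alpha_0,\gamma,m_0$ and $m_2$,
such that
\[
\int_{\R^d}f(t,v)\,\cE_{2/s}(\alpha^{2/s}\br{v}^2)\,dv\le2m_2
\qquad\text{for all }t\ge0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm} contains the main theorem of \cite{tagp18}. Part (b) is stated
there for $s<2$, assuming that $b\sin^\beta\theta$ is integrable with
$\beta=\min\{2,4/s-2\}$. This assumption implies $A_2<\infty$.
\end{remark}

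\subsection{A strategy for proving Theorem \ref{thm}}
Take $m_2=1$ and, for illustration, $s=2$. By Lemma~\ref{lem-pov}, $z_n$ decreases
whenever it is large and exceeds a fixed multiple of all the products $z_kz_{n-k}$,
$1\le k\le n-1$. The multiple depends neither on $n$ nor on $b$. Since $z_1=1$ for
all time, we can aim at the bound $z_n\le K^{n-1}$ instead of $z_n\le K^n$. If this
bound holds for the indices below $n$, then $z_kz_{n-k}\le K^{n-2}$. For large $K$
the spare factor $K$ beats the fixed multiple, so $z_n$ cannot cross the level
$K^{n-1}$. A constant $K$ gives propagation. Generation follows from the same
argument with $s=\gamma$ and a function $K(t)$ that is infinite at $t=0$.

\section{Angular averaging lemma}\label{sec-ang}

\begin{proof}[Proof of Lemma \ref{lem-pov}]
We expand $|v'|^2$ and $|v'_*|^2$ and use $v\cdot\omega=v_*\cdot\omega$. This gives
the usual representation
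\begin{equation}\label{energies}
\br{v'}^2=px^2+qy^2+P,\quad \br{v'_*}^2=py^2+qx^2-P,\quad
P=|u|\,(v\cdot\omega)\sin\theta .
\end{equation}
Since $\omega\perp u$, the number $|u|\,|v\cdot\omega|$ is at most the area of the
parallelogram spanned by $v$ and $u$. This equals the area spanned by $v$ and
$v_*$, which is at most $xy$. Hence
\begin{equation}\label{P}
P\text{ is odd in }\omega,\qquad |P|\le2\sqrt{pq}\;xy .
\end{equation}
Expand $\br{v'}^{2n}$ in powers of $P$. The odd powers average to zero, and the
even powers have nonnegative coefficients. Therefore
\[
\overline{\br{v'}^{2n}}\le\frac12\sum_\pm\big(\sqrt p\,x\pm\sqrt q\,y\big)^{2n}
=\sum_{k=0}^n\binom{2n}{2k}p^kq^{n-k}x^{2k}y^{2n-2k}.
\]
The same holds for $v'_*$ with $x$ and $y$ exchanged. Adding the two bounds and
separating the terms $k=0$ and $k=n$, we get
\begin{align*}
\overline{\Delta\br{\cdot}^{2n}}\le{}&\sum_{k=1}^{n-1}\binom{2n}{2k}p^kq^{n-k}
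\big(x^{2k}y^{2n-2k}+y^{2k}x^{2n-2k}\big)\\
&-(1-p^n-q^n)(x^{2n}+y^{2n}).
\end{align*}
Now insert the identities
\[
\binom{2n}{2k}=\binom nk\frac{g_n}{g_k\,g_{n-k}},\qquad
1-p^n-q^n=\sum_{k=1}^{n-1}\binom nk p^kq^{n-k},
\]
and integrate against $|u|^\gamma b\,d\sigma$.
\end{proof}

\section{Ordinary differential inequalities for moments}\label{sec-ode}

The function $f/m_2$ solves \eqref{be} with $b$ replaced by $m_2b$, and
Theorem~\ref{thm} for $f/m_2$ gives Theorem~\ref{thm} for $f$. From now on we
therefore assume
\[
m_2=1,\qquad\text{so that}\qquad z_1=1\quad\text{and}\quad 0<m_0\le m_\gamma\le1 .
\]

\begin{proposition}\label{prop-ode}
Let $n\ge2$ and $\rho_n=m_{2n+\gamma}/m_{2n}$. For almost every $t>0$,
\begin{equation}\label{ode}
\frac{m_{2n}'}{m_{2n}}\le\lambda_n\Big[1-\rho_n\Big(m_0
-2\max_{1\le k\le n-1}\frac{z_kz_{n-k}}{z_n}\Big)\Big],
\qquad \rho_n\ge m_{2n}^{\gamma/(2n-2)} .
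\end{equation}
\end{proposition}

\begin{proof}
By H\"older's inequality, $\ell\mapsto\log m_\ell$ is convex. Its slope on
$[2n,2n+\gamma]$ is thus at least its slope on $[2,2n]$, which is the lower bound
for $\rho_n$. For the same reason, $m_{2k+\gamma}\le\rho_n m_{2k}$ for $k\le n$.

Since $x-y\le|u|\le x+y$ and $\gamma\le1$, we have
$x^\gamma-y^\gamma\le|u|^\gamma\le x^\gamma+y^\gamma$. Consequently
\begin{align*}
\iint ff_*|u|^\gamma x^{2k}y^{2n-2k}\,dv\,dv_*&\le2\rho_n\,m_{2k}\,m_{2n-2k},\\
\iint ff_*|u|^\gamma x^{2n}\,dv\,dv_*&\ge m_0m_{2n+\gamma}-m_\gamma m_{2n}
\ge(m_0\rho_n-1)\,m_{2n}.
\end{align*}
By \eqref{apriori}, \eqref{pov} and the symmetry between $v$ and $v_*$,
\[
m_{2n}'\le m_{2n}\sum_{k=1}^{n-1}w_{n,k}
\Big[2\rho_n\frac{z_kz_{n-k}}{z_n}-m_0\rho_n+1\Big].
\]
The weights are nonnegative and add up to $\lambda_n$, so \eqref{ode} follows.
\end{proof}

\begin{proposition}[Bounds on all even moments]\label{prop-bounds}
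Let $a\ge1$. Let $r:[0,\infty)\to[0,m_0/8]$ be Lipschitz and positive for $t>0$,
and put $K=r^{-2/\gamma}$. Suppose that for every $n\ge2$:
\begin{itemize}
\item[(i)] either $r(0)=0$, or $m_{2n}(0)\le\Gamma(an+1)\,K(0)^{n-1}$;
\item[(ii)] $\displaystyle r'(t)\le
\frac{\gamma m_0\lambda_n}{4n}\Big(\frac{an}{3}\Big)^{a\gamma/2}$ for almost every $t$.
\end{itemize}
Then
\begin{equation}\label{bounds}
m_{2n}(t)\le\Gamma(an+1)\,\big(2K(t)\big)^n\qquad\text{for all }n\ge0,\ t>0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $B_n=\Gamma(an+1)/n!$. Then
\begin{equation}\label{super}
B_kB_{n-k}\le B_n,\qquad 1\le k\le n-1 .
\end{equation}
Indeed, equality holds for $a=1$. The derivative of $\log\big(B_n/(B_kB_{n-k})\big)$
in $a$ is $n\Psi(an+1)-k\Psi(ak+1)-(n-k)\Psi(a(n-k)+1)$, where
$\Psi=\Gamma'/\Gamma$. It is nonnegative because $\Psi$ is increasing.

We prove by induction on $n\ge1$ that
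\begin{equation}\label{claim}
z_n(t)\le B_n\,K(t)^{n-1}\qquad\text{for all }t>0 .
\end{equation}
This implies \eqref{bounds}, since $g_n\le2^nn!$ and $m_0\le1\le K$. For $n=1$ it
reads $1\le\Gamma(a+1)$. Let $n\ge2$, assume \eqref{claim} for all smaller indices,
and set
\[
\eta=\frac{\gamma}{2n-2},\qquad c_n=(g_nB_n)^{-\eta},\qquad
h(t)=m_{2n}(t)^{-\eta}-c_n\,r(t).
\]
Then \eqref{claim} says that $h\ge0$. We have $g_nB_n\ge\Gamma(an+1)$ and
$\eta\ge\gamma/(2n)$, so \eqref{stirling} gives
\begin{equation}\label{cn}
c_n\le\min\Big\{1,\Big(\frac{3}{an}\Big)^{a\gamma/2}\Big\}.
\end{equation}
Also $\liminf_{t\downarrow0}h(t)\ge0$, by (i) and \eqref{apriori}.

Consider a time at which $h<0$, that is, $z_n>B_nK^{n-1}$. By the induction
hypothesis, \eqref{super} and \eqref{cn},
\[
\frac{z_kz_{n-k}}{z_n}\le\frac1K\le r\le\frac{m_0}8,
\qquad
\rho_n\ge m_{2n}^\eta\ge\frac1r\ge\frac8{m_0}.
\]
Thus \eqref{ode} yields
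\[
\frac{m_{2n}'}{m_{2n}}\le\lambda_n\rho_n\Big(\frac{m_0}8-m_0+\frac{m_0}4\Big)
\le-\frac{m_0\lambda_n}{2}\,m_{2n}^{\eta}.
\]
Hence, by (ii) and \eqref{cn},
\[
h'\ge\frac{\gamma m_0\lambda_n}{4n}-c_n\,r'\ge0
\qquad\text{almost everywhere on }\{h<0\}.
\]
If the open set $\{t>0:h(t)<0\}$ had a connected component $(t_1,t_2)$, then $h$
would be nondecreasing on it, with $\liminf_{t\downarrow t_1}h(t)\ge0$. This is
impossible, so $h\ge0$.
\end{proof}

\section{Proof of the propagation of Mittag-Leffler moments}\label{sec-prop}

\begin{proof}[Proof of Theorem \ref{thm} (b)]
Let $a=2/s$, and define the constants
\[
L=\max\big\{(8/m_0)^{2/\gamma},\ (1+M_0)(1+1/\alpha_0)^2\big\},\qquad
K=L^a,\qquad r=K^{-\gamma/2}.
\]
Then $r\le m_0/8$, and condition (ii) of Proposition~\ref{prop-bounds} holds because
$r'=0$. At $t=0$ and rate $\alpha_0$, each term of the series \eqref{ml} is at most
$M_0$. For $n\ge2$ we have $n\le2(n-1)$, and so
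\begin{equation}\label{initial}
m_{2n}(0)\le M_0\,\alpha_0^{-an}\,\Gamma(an+1)\le\Gamma(an+1)\,K^{n-1}.
\end{equation}
This is condition (i). Hence \eqref{bounds} holds for $t>0$, and by \eqref{initial}
also for $t=0$. With $\alpha=1/(4L)$ we have $2K\alpha^a\le1/2$, and therefore
\[
\int_{\R^d}f(t,v)\,\cE_a(\alpha^a\br{v}^2)\,dv
\le\sum_{n=0}^\infty(2K\alpha^a)^n\le2 .\qedhere
\]
\end{proof}

\section{Proof of the generation of exponential moments}\label{sec-gen}

\begin{proof}[Proof of Theorem \ref{thm} (a)]
We first turn \eqref{bounds} into an exponential bound of order $s=2/a$. By
H\"older's inequality, $m_0\le1$ and \eqref{stirling}, it gives for $n\ge1$
\[
m_{sn}\le m_{2n}^{1/a}\le(an)^n(2K)^{n/a}\le n!\,\big(6a\,r^{-s/\gamma}\big)^n .
\]
Summing the exponential series, we see that \eqref{bounds} implies
\begin{equation}\label{expbound}
\int_{\R^d}f(t,v)\exp\Big(\frac{r(t)^{s/\gamma}}{12a}\,\br{v}^s\Big)dv
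\le\sum_{n=0}^\infty2^{-n}=2 .
\end{equation}
Now take
\[
a=\frac2\gamma,\qquad r(t)=\frac{m_0}{12}\,\min\{1,A_2\}\,\min\{t,1\}.
\]
Condition (i) of Proposition~\ref{prop-bounds} holds because $r(0)=0$. Condition
(ii) reads $r'\le m_0\lambda_n/6$, and holds because $\lambda_n\ge A_2/2$. So
\eqref{expbound} holds for $t>0$, with order $s=\gamma$ and rate
$\gamma r(t)/24=\alpha\min\{t,1\}$. At $t=0$ the integral equals $m_0\le1$.
\end{proof}

\begin{remark}
Exponential moments \eqref{expmom} of any order $s\in(0,2]$ propagate as well. If
$\int f_0\,e^{\alpha_0\br{v}^s}dv\le M_0$, then \eqref{initial} follows from
$\xi^{an}\le\Gamma(an+1)e^{\xi}$ with $\xi=\alpha_0\br{v}^s$, and one concludes with
\eqref{expbound}.
\end{remark}

\begin{remark}
The orders generated in \cite{fo21} are obtained in any dimension and from a lower
bound on $b$ alone. Assume \eqref{nc} and
$b(\cos\theta)\sin^{d-2}\theta\ge\kappa\,\theta^{-1-\nu}$ on $(0,\theta_0)$, where
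$\kappa>0$, $0<\nu<2$ and $0<\theta_0\le1$. For $\theta<\theta_0n^{-1/2}$ we have
$p^{n-1}\ge3/4$ and $q\ge\theta^2/\pi^2$. Hence
$\lambda_n\ge w_{n,n-1}\ge c\,n^{\nu/2}$ with $c>0$. For
$a=\max\{1,(2-\nu)/\gamma\}$, the right side of (ii) is then bounded below by a
positive constant, so $r=\delta\min\{t,1\}$ is admissible for small $\delta$. By
\eqref{expbound}, the moment of order $s=\min\{2,2\gamma/(2-\nu)\}$ is generated, with
rate proportional to $\min\{t,1\}^{s/\gamma}$.
\end{remark}

\appendix
\section{Polynomial test functions}

Here we prove the qualitative facts \eqref{apriori} for every solution. The
argument is independent of Propositions~\ref{prop-ode} and~\ref{prop-bounds}, and
none of its constants enters Theorem~\ref{thm}. As Mischler and Wennberg
\cite{mw99} did in the cutoff case, we approximate a power of the energy by convex
functions of linear growth. Fix an integer $n\ge2$, and for $X,Y\ge0$ set
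\[
\chi(X)=\frac{X}{1+X},\quad \psi(X)=X\chi(X)^{n-1},\quad
W(X,Y)=\chi(X)\,\chi(Y)\,\chi(X+Y)^{n-2}.
\]

\begin{lemma}\label{lem-trunc}
If $X,Y\ge0$, $S=X+Y$ and $|Z|\le2\sqrt{XY}$, then
\begin{align*}
\psi(S)&\ge\psi(X)+\psi(Y)+W(X,Y),\\
\tfrac12\big[\psi(S+Z)+\psi(S-Z)\big]&\le\psi(X)+\psi(Y)+C_nW(X,Y).
\end{align*}
\end{lemma}

\begin{proof}
We have
\begin{gather*}
\psi(S)-\psi(X)-\psi(Y)
=X\big[\chi(S)^{n-1}-\chi(X)^{n-1}\big]+Y\big[\chi(S)^{n-1}-\chi(Y)^{n-1}\big],\\
X\big[\chi(S)-\chi(X)\big]+Y\big[\chi(S)-\chi(Y)\big]=\frac{2+S}{1+S}\,\chi(X)\chi(Y).
\end{gather*}
For $0\le\xi\le\zeta$, the difference $\zeta^{n-1}-\xi^{n-1}$ lies between
$\zeta^{n-2}(\zeta-\xi)$ and $n-1$ times this number. Hence
\begin{equation}\label{defect}
W(X,Y)\le\psi(S)-\psi(X)-\psi(Y)\le2(n-1)\,W(X,Y).
\end{equation}
Next, $\psi''=-\binom n2\chi^{n-2}\chi''$ and $\chi(2S)\le2\chi(S)$. So $\psi+N\chi$
is concave on $[0,2S]$ for $N=\binom n2(2\chi(S))^{n-2}$. Since $|Z|\le S$,
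\begin{align*}
\frac12\sum_\pm\psi(S\pm Z)-\psi(S)
&\le N\Big[\chi(S)-\frac12\sum_\pm\chi(S\pm Z)\Big]\\
&=\frac{NZ^2}{(1+S)\big((1+S)^2-Z^2\big)}\le\frac{4NXY}{(1+S)^2}
\le4N\chi(X)\chi(Y).
\end{align*}
Adding the upper bound in \eqref{defect} gives the second inequality.
\end{proof}

\begin{proposition}\label{prop-just}
For every solution and every integer $n\ge2$, the moment $m_{2n}$ is finite and
locally Lipschitz on $(0,\infty)$, and \eqref{apriori} holds.
\end{proposition}

\begin{proof}
We keep the normalization $m_2=1$. The constants $c,C>0$ depend only on
$n,d,\gamma,m_0$ and $A_2$. For $0<\varepsilon\le1$ let
$\phi_\varepsilon(v)=\psi(\varepsilon\br{v}^2)$. Since
$\psi(X)=X-\sum_{j=1}^{n-1}\chi(X)^j$, the function
$\phi_\varepsilon-\varepsilon\br{v}^2$ belongs to $C_b^2$. By conservation of mass
and energy, \eqref{weak} holds for $\phi_\varepsilon$.

\emph{Step 1: an estimate uniform in $\varepsilon$.}
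Let $y\le x$, $X=\varepsilon x^2$ and $Y=\varepsilon y^2$. In view of
\eqref{energies} and \eqref{P}, we can apply the second inequality of
Lemma~\ref{lem-trunc} to the pairs $(pX,qY)$ and $(qX,pY)$, with $Z=\varepsilon P$.
We apply the first one to $(pX,qX)$ and $(pY,qY)$. This gives
\[
\overline{\Delta\phi_\varepsilon}\le C\big[W(pX,qY)+W(qX,pY)\big]-W(pX,qX).
\]
By concavity of $\chi$ we have $\chi(qY)\le qY\le\chi(qX)\,Y/\chi(X)$, and likewise
with $p$ in place of $q$. So each term in the bracket is at most
$W(pX,qX)\,Y/\chi(X)$. As $Y/\chi(X)=y^2(x^{-2}+\varepsilon)$, we obtain
\[
G_{\phi_\varepsilon}\le|u|^\gamma\big[Cy^2(x^{-2}+\varepsilon)-1\big]\Lambda(X),
\qquad \Lambda(X):=\int_{S^{d-1}}W(pX,qX)\,b\,d\sigma .
\]
The same concavity gives $\frac14A_2\,\chi(X)^n\le\Lambda(X)\le\frac14A_2X^n$.

By symmetry, $\frac12\iint ff_*G_{\phi_\varepsilon}\,dv\,dv_*=\int fJ\,dv$, where
$J(v)$ is the integral of $f_*G_{\phi_\varepsilon}$ over $\{y\le x\}$, the set
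$\{y=x\}$ being counted with weight $\frac12$. On $\{y\le x\}$ we have
$|u|^\gamma\le2x^\gamma$. On the subset $\{y\le x/2\}$, whose mass is at least
$m_0-4x^{-2}$, we have $|u|^\gamma\ge x^\gamma/2$. Therefore
\[
J\le x^\gamma\Lambda(X)\big[C(x^{-2}+\varepsilon)-m_0/2\big].
\]
For small $\varepsilon$, the bracket is at most $-m_0/4$ outside a ball that does
not depend on $\varepsilon$. Inside that ball, $\Lambda(X)\le C\varepsilon^n$. Thus
$J\le C\varepsilon^n-c\,x^\gamma\chi(X)^n$, and for $0\le t_0<t$,
\begin{equation}\label{trunc}
\int f(t)\phi_\varepsilon\,dv
+c\int_{t_0}^t\!\int f\,x^\gamma\chi(\varepsilon x^2)^n\,dv\,d\tau
\le\int f(t_0)\phi_\varepsilon\,dv+C\varepsilon^n(t-t_0).
\end{equation}

\emph{Step 2: finiteness of moments.}
As $\varepsilon\downarrow0$, $\varepsilon^{-n}\phi_\varepsilon$ increases to
$\br{v}^{2n}$. Hence \eqref{trunc} gives
\begin{equation}\label{linear}
m_{2n}(t)\le m_{2n}(t_0)+C(t-t_0).
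\end{equation}
With $t_0=0$, this proves the second assertion in \eqref{apriori}.

Suppose that $m_\ell(t_0)<\infty$ for some $\ell\in[2,2n]$. Take
$\varepsilon=R^{-2}$ in \eqref{trunc} and use $\psi(X)\le\min\{X,X^n\}\le X^{\ell/2}$.
We find
\[
\int_{t_0}^t\int_{\br{v}\ge R}f\,dv\,d\tau=O(R^{-\ell-\gamma})
\qquad\text{as }R\to\infty .
\]
So $m_{\ell+\gamma/2}$ is integrable on $(t_0,t)$, and hence finite at almost every
time after $t_0$. Starting from $\ell=2$ and $t_0=0$, finitely many repetitions show
that $m_{2n}$ is finite at almost every positive time. By \eqref{linear}, it is
locally bounded on $(0,\infty)$. This holds for every $n$.

\emph{Step 3: the moment identity.}
We have $|D^2(\varepsilon^{-n}\phi_\varepsilon)|\le C\br{v}^{2n-2}$ uniformly in
$\varepsilon$. By \eqref{taylor},
\[
|u|^\gamma\,\varepsilon^{-n}\,|\overline{\Delta\phi_\varepsilon}|
\le C(x^2+y^2)^{n+1}\sin^2\theta .
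\]
By Step 2 and dominated convergence, we may let $\varepsilon\downarrow0$ in the weak
formulation for $\varepsilon^{-n}\phi_\varepsilon$ between two positive times. This
gives the first assertion in \eqref{apriori} in integrated form, with a locally
bounded integrand.
\end{proof}

\end{document}
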